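\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\defeq}{\coloneqq}
\newcommand{\U}{\mathcal{U}}
\newcommand{\uset}{\underline{\mathsf{Set}}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\idtoiso}{\mathsf{idtoiso}}
\newcommand{\wh}{\widehat}

\title{Double duals and the Rezk completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Ahrens, Kapulkin and Shulman that, in Univalent Foundations, every precategory has a universal weak equivalence into a univalent category.
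  We build the completion of $A$ inside the double dual $\uset^{(\uset^A)}$, where it is functorial by construction.
  The extension of a functor along an arbitrary weak equivalence is then a composite of four functors, and its existence and uniqueness each take one line to check.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Univalent Foundations offers two ways to compare objects in category theory: by their identity type, and by their type of isomorphisms.
Following a suggestion of Hofmann and Streicher~\cite{hs}, Ahrens, Kapulkin and Shulman~\cite{aks} reserve the name \emph{(univalent) category} for the case where the two agree, and say \emph{precategory} in general.
Their main theorem turns any precategory into a category, its \emph{Rezk completion}.
It has two halves, both concerning \emph{weak equivalences}, the fully faithful and essentially surjective functors.
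\begin{enumerate}
\item Every precategory $A$ has a weak equivalence $\eta_A:A\to\wh A$ into a category~\cite[Theorem 8.5]{aks}.\label{item:exist}
\item For every weak equivalence of precategories $H:A\to B$ and every category $C$, precomposition with $H$ is an isomorphism $C^B\to C^A$~\cite[Theorem 8.4]{aks}.\label{item:univ}
\end{enumerate}

For~\eqref{item:exist}, they take the image of the Yoneda embedding, as Bunge~\cite{bunge} did for stacks.
The labor lies in~\eqref{item:univ}, because $H$ need not have an inverse and the axiom of choice is not available.
Their proof introduces three families of auxiliary types, which describe the values of an extended transformation and the values of an extended functor on objects and on morphisms.
Each is shown to be contractible by its own diagram chase.
One must then check naturality and the functor laws, and that the extensions restrict correctly.

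This argument is reproduced in~\cite[\S9.9]{hottbook}, alongside a second construction of $\wh A$ as a higher inductive type.
The theorem has since been carried over to monoidal categories~\cite{wma}, enriched categories~\cite{vdw} and elementary topoi~\cite{ww}.
The last of these papers, from 2026, lists the same two constructions and takes~\eqref{item:univ} from~\cite{aks}.

Our aim is to show that~\eqref{item:univ} needs no construction of its own, provided that~\eqref{item:exist} is proved functorially.
Suppose that every functor $F:A\to C$ induces $\wh F:\wh A\to\wh C$, compatibly with composition and with $\eta$.
In the diagram
\[
  \xymatrix{
    B \ar[d]_{\eta_B} & A \ar[l]_{H} \ar[r]^{F} \ar[d]^{\eta_A} & C \ar[d]^{\eta_C}_{\cong}\\
    \wh B & \wh A \ar[l]^{\wh H}_{\cong} \ar[r]_{\wh F} & \wh C
  }
\]
the marked arrows are weak equivalences \emph{between categories}, and these are easily seen to be invertible.
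The extension of $F$ is the long way round from $B$ to $C$.

The obstacle is that $\wh F$ is normally obtained \emph{from}~\eqref{item:univ}.
Restriction of presheaves goes in the wrong direction, while pushing them forward calls for left Kan extensions and hence for colimits.
We get around this by restricting twice.
The double dual $\uset^{(\uset^A)}$ is covariant in $A$ by precomposition alone, and evaluation embeds $A$ in it naturally.
We take $\wh A$ to be the image of this embedding.

The ingredients are classical.
Double dualization, with evaluation as its unit, was studied by Kock~\cite{kock}.
That evaluation is fully faithful is the most elementary case of Tannaka reconstruction, a well-known consequence of the Yoneda lemma~\cite{nlab}.
Rezk~\cite[\S14]{rezk} studies weak equivalences of Segal spaces through the naturality square of a functorial completion, and deriving a universal property from an idempotent functor is a standard step in localization theory (compare~\cite[Proposition 5.2.7.4]{htt}).
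What we have not seen elsewhere is the use of the double dual to construct the Rezk completion, and the resulting proof of~\eqref{item:univ}.

\subsection*{Outline of the paper}

In \S\ref{sec:background} we list the facts about types that we use; no result about categories is assumed.
In \S\S\ref{sec:cats}--\ref{sec:isos} we recall the definitions and give short proofs of a few basic lemmas, versions of which also appear in~\cite{aks}.
The argument proper occupies \S\ref{sec:dual}, on the double dual, and \S\ref{sec:rezk}, where~\eqref{item:exist} and~\eqref{item:univ} are Theorems~\ref{thm:exist} and~\ref{thm:univ}.

\section{Review of univalent foundations}
\label{sec:background}

We work informally in the setting of~\cite{aks,hottbook}: dependent type theory with propositional truncation and a cumulative hierarchy of univalent universes.
Function extensionality follows from univalence and is used silently.

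A type is a \emph{mere proposition} if any two of its elements are equal, \emph{contractible} if it also has an element, and a \emph{set} if its identity types are mere propositions.
The word \emph{merely} signals a propositional truncation, which may be dropped from a hypothesis whenever the goal is a mere proposition.
A function $f$ is an \emph{embedding} if the induced maps $(x=x')\to(fx=fx')$ are equivalences, and \emph{surjective} if every element of its codomain is merely equal to some $fx$.

Besides the usual rearrangements of $\Sigma$- and $\Pi$-types and the description of their identity types, we use the following facts from~\cite{hottbook}.
\begin{enumerate}[label=(T\arabic*)]
\item Any function with a quasi-inverse is an equivalence, being an equivalence is a mere proposition, and equivalences satisfy 2-out-of-3 (\S2.4 and Theorem 4.7.1).\label{t:qinv}
\item A surjective embedding is an equivalence (Theorem 4.6.3).\label{t:surj}
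\item For $x:X$, the type $\sum_{x':X}(x=x')$ is contractible. Contractible types and mere propositions are each closed under $\Sigma$ and under arbitrary products (Lemma 3.11.8 and Theorems 7.1.8 and 7.1.9).\label{t:contr}
\item Given an equivalence $f:X\to Y$ and functions $g_x:P(x)\to Q(fx)$, the induced map $\sum_x P(x)\to\sum_y Q(y)$ is an equivalence if and only if every $g_x$ is one (Theorem 4.7.7, since by univalence we may take $f$ to be an identity).\label{t:total}
\end{enumerate}

\section{Categories and functors}
\label{sec:cats}

All definitions in this section and the next are those of~\cite{aks}.

\begin{defn}
  A \textbf{precategory} $A$ has a type $A_0$ of objects, sets $\hom_A(a,b)$ of morphisms, and an associative and unital composition.
  We write $a\cong b$ for the type of morphisms $a\to b$ having a two-sided inverse.
  Path induction gives maps $\idtoiso:(a=b)\to(a\cong b)$ sending reflexivity to $1_a$, and $A$ is a \textbf{category} if these are all equivalences.
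\end{defn}

Inverses are unique and hom-types are sets, so invertibility of a morphism is a mere proposition.

\begin{eg}\label{eg:set}
  The sets in a universe and the functions between them form a precategory $\uset$.
  Its invertible morphisms are the equivalences, so it is a category by univalence.
\end{eg}

\begin{lem}\label{lem:criterion}
  A precategory $A$ is a category if and only if $\sum_{b:A_0}(a\cong b)$ is a mere proposition for every $a$.
  Hence the full subprecategory of a category on the objects satisfying a mere property is a category.
\end{lem}
\begin{proof}
  By~\ref{t:contr} and~\ref{t:total}, $A$ is a category exactly when these sums are contractible, and each of them has the element $(a,1_a)$.
  Passing to a full subprecategory replaces each sum by a subtype.
\end{proof}

Functors and natural transformations are defined as usual.
We write $\Fun(A,C)$ for the type of functors $A\to C$, and $C^A$ for the precategory with these as objects and natural transformations as morphisms.
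A functor $H:A\to B$ induces a \textbf{precomposition} functor $C^H:C^B\to C^A$, with $G\mapsto GH$ and $\gamma\mapsto(\gamma_{Ha})_a$.

The functor laws and naturality are mere propositions, so they can be ignored when proving equalities.
In particular, composition of functors is associative and unital up to equality.
We shall never need any coherence between equalities of functors, and we usually omit brackets.

The next lemma goes back to~\cite{hs}; see also~\cite[Theorem 4.5]{aks}.

\begin{lem}\label{lem:funcat}
  For a category $C$ and any precategory $A$, the precategory $C^A$ is a category.
  In particular, naturally isomorphic functors into $C$ are equal.
\end{lem}
\begin{proof}
  Fix $F:A\to C$.
  An element $(G,\gamma)$ of $\sum_G(F\cong G)$ amounts to:
  \begin{enumerate}[label=(\alph*)]
  \item for each $a$, an object $Ga$ and an isomorphism $\gamma_a:Fa\cong Ga$;
  \item for each $f:a\to b$, a morphism $Gf$ with $Gf=\gamma_b\circ Ff\circ\gamma_a^{-1}$;
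  \item proofs that $G$ satisfies the functor laws and that $\gamma$ is invertible in $C^A$.
  \end{enumerate}
  Here the invertibility of $\gamma_a$ is a mere proposition implied by that of $\gamma$, so recording it does not change the type, and the equation in~(b) is naturality.
  Given the items before it, each item ranges over a mere proposition: (a) by Lemma~\ref{lem:criterion}, (b) by~\ref{t:contr}, and (c) as noted above.
  Thus the sum is a mere proposition, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Isomorphisms}
\label{sec:isos}

\begin{defn}
  A functor $K:X\to Y$ between precategories is \textbf{fully faithful} if each $K_{x,x'}:\hom_X(x,x')\to\hom_Y(Kx,Kx')$ is an equivalence, and \textbf{essentially surjective} if for each $y$ there merely exists an $x$ with $Kx\cong y$.
  It is a \textbf{weak equivalence} if it has both properties.
  It is an \textbf{isomorphism} if it is fully faithful and its action on objects $K_0:X_0\to Y_0$ is an equivalence.
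\end{defn}

Weak equivalences are closed under composition, since functors preserve invertible morphisms.
Isomorphisms have the expected characterizations (compare~\cite[Lemma 6.10]{aks}).

\begin{lem}\label{lem:iso}
  The following conditions on a functor $K:X\to Y$ between precategories imply one another.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item $K$ is an isomorphism.\label{i:iso}
  \item For every precategory $E$, the function $(K\circ-):\Fun(E,X)\to\Fun(E,Y)$ is an equivalence.\label{i:rep}
  \item There is a functor $K^{-1}:Y\to X$ with $K^{-1}K=1_X$ and $KK^{-1}=1_Y$.\label{i:inv}
  \end{enumerate}
\end{lem}
\begin{proof}
  Assume~\ref{i:iso}.
  A functor $E\to X$ consists of a function on objects, functions on hom-sets, and proofs of the laws.
  Composition with $K$ is an equivalence on the first layer because $K_0$ is one, and on the second because each $K_{x,x'}$ is one.
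  It is an equivalence on the third because the laws are mere propositions, which $K$ preserves and, being injective on hom-sets, reflects.
  So~\ref{t:total} gives~\ref{i:rep}.

  Assume~\ref{i:rep}.
  Taking $E\defeq Y$ gives $L:Y\to X$ with $KL=1_Y$.
  Then $K(LK)=K1_X$, so taking $E\defeq X$ gives $LK=1_X$.
  This is~\ref{i:inv}.

  Assume~\ref{i:inv}, with inverse $L$.
  Then $L_0$ is a quasi-inverse of $K_0$, and both $LK$ and $KL$ are fully faithful.
  The former says that $L_{Kx,Kx'}\circ K_{x,x'}$ is a bijection, and the latter implies that $L_{Kx,Kx'}$ is injective.
  Hence $K_{x,x'}$ is a bijection, which gives~\ref{i:iso}.
\end{proof}

The following lemma (compare~\cite[Lemmas 6.8 and 6.15]{aks}) is the only point at which we obtain an object from its mere existence.

\begin{lem}\label{lem:weq}
  A weak equivalence $K:X\to Y$ between categories is an isomorphism.
\end{lem}
\begin{proof}
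  If $Kf$ is invertible, then the preimage of its inverse is an inverse of $f$.
  So $K$ induces equivalences $(x\cong x')\to(Kx\cong Kx')$.
  By path induction, these correspond under $\idtoiso$ to the maps $(x=x')\to(Kx=Kx')$, and therefore $K_0$ is an embedding.
  It is surjective because $K$ is essentially surjective and $Y$ is a category.
  Now apply~\ref{t:surj}.
\end{proof}

\section{The double dual}
\label{sec:dual}

Fix a universe $\U$, and let $\uset$ be the category of sets in $\U$.
We call a precategory \emph{locally small} if its hom-sets are in $\U$; its type of objects may be in any universe.

\begin{defn}
  The \textbf{dual} of a precategory $A$, of any size, is $A^*\defeq\uset^A$.
  The dual of a functor $F:A\to B$ is the precomposition functor $F^*\defeq\uset^F:B^*\to A^*$.
  The \textbf{evaluation} functor $\ev_A:A\to A^{**}$ is given by
  \[ \ev_A(a)(P)\defeq Pa,\qquad \ev_A(a)(\alpha)\defeq\alpha_a,\qquad \ev_A(f)_P\defeq Pf, \]
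  for objects $P$ and morphisms $\alpha$ of $A^*$.
\end{defn}

Here $\ev_A(a)$ is a functor because identities and composites in $A^*$ are componentwise, $\ev_A(f)$ is natural because each $\alpha$ is, and $\ev_A$ is a functor because each $P$ is.
Every dual is a category, by Example~\ref{eg:set} and Lemma~\ref{lem:funcat}.

\begin{lem}\label{lem:dual}
  For functors $F:A\to B$ and $G:B\to C$, we have
  \[ F^{**}\,\ev_A=\ev_B\,F \qquad\text{and}\qquad (GF)^{**}=G^{**}F^{**}. \]
\end{lem}
\begin{proof}
  Both sides of the first equation send $a$ to the functor given by $P\mapsto P(Fa)$ and $\alpha\mapsto\alpha_{Fa}$, and send $f$ to the transformation with components $P(Ff)$.
  So identity functions form a natural isomorphism between them, and they are equal by Lemma~\ref{lem:funcat}.
  In the same way, the isomorphisms $P(GF)\cong(PG)F$ with identity components are natural in $P$, so $(GF)^*=F^*G^*$.
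  Using this twice gives $(GF)^{**}=(F^*G^*)^*=G^{**}F^{**}$.
\end{proof}

\begin{lem}\label{lem:ev}
  If $A$ is locally small, then $\ev_A$ is fully faithful.
\end{lem}
\begin{proof}
  This is Yoneda's argument.
  Fix objects $a$ and $b$, and let $h\defeq\hom_A(a,-)$, an object of $A^*$.
  For $\theta:\ev_A(a)\to\ev_A(b)$, put $r(\theta)\defeq\theta_h(1_a):\hom_A(a,b)$.
  Then $r(\ev_A(f))=f\circ1_a=f$.

  Conversely, let $P:A^*$ and $x:Pa$.
  The formula $\alpha_c(u)\defeq P(u)(x)$ defines a transformation $\alpha:h\to P$, which is natural because $P$ preserves composition.
  Naturality of $\theta$ with respect to $\alpha$ gives
  \[ \theta_P(x)=\theta_P(\alpha_a(1_a))=\alpha_b(\theta_h(1_a))=P(r(\theta))(x). \]
  Thus $\theta=\ev_A(r(\theta))$.
\end{proof}

\section{The Rezk completion}
\label{sec:rezk}

Any finitely many precategories are locally small for a suitable $\U$, so the smallness hypothesis below excludes nothing.

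\begin{thm}\label{thm:exist}
  Every locally small precategory $A$ has a weak equivalence $\eta_A:A\to\wh A$ into a category.
  Moreover, functors $F:A\to B$ between locally small precategories induce functors $\wh F:\wh A\to\wh B$ such that, for all $F:A\to B$ and $G:B\to C$,
  \[ \wh F\,\eta_A=\eta_B\,F \qquad\text{and}\qquad \wh{GF}=\wh G\,\wh F. \]
\end{thm}
\begin{proof}
  Let $\wh A$ be the full subprecategory of $A^{**}$ on those $\Phi$ for which there merely exists an $a$ with $\ev_A(a)\cong\Phi$.
  It is a category by Lemma~\ref{lem:criterion}.
  Let $\eta_A$ be $\ev_A$ with its codomain restricted to $\wh A$.
  It is essentially surjective by construction and fully faithful by Lemma~\ref{lem:ev}.

  If $\ev_A(a)\cong\Phi$, then $\ev_B(Fa)\cong F^{**}\Phi$ by Lemma~\ref{lem:dual}.
  So $F^{**}$ restricts to a functor $\wh F:\wh A\to\wh B$.
  The equalities of Lemma~\ref{lem:dual}, read as natural isomorphisms, restrict to these full subcategories, where Lemma~\ref{lem:funcat} turns them back into equalities.
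\end{proof}

From here on we use only the statement of Theorem~\ref{thm:exist}, and the double dual can be forgotten.

\begin{lem}\label{lem:inverts}
  If $H:A\to B$ is a weak equivalence of locally small precategories, then $\wh H$ is an isomorphism.
\end{lem}
\begin{proof}
  The functor $\wh H\eta_A=\eta_BH$ is a weak equivalence.
  Hence $\wh H$ is essentially surjective.
  Since $\eta_A$ is fully faithful, it also follows that $\wh H_{\Phi,\Psi}$ is an equivalence when $\Phi$ and $\Psi$ are values of $\eta_A$.
  Being an equivalence is a mere proposition, and every object of the category $\wh A$ is merely equal to such a value, so $\wh H$ is fully faithful.
  Now apply Lemma~\ref{lem:weq}.
\end{proof}

\begin{thm}\label{thm:univ}
  Let $H:A\to B$ be a weak equivalence of precategories and let $C$ be a category, all of arbitrary size.
  Then $C^H:C^B\to C^A$ is an isomorphism.
\end{thm}
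\begin{proof}
  We first show that $(-\circ H):\Fun(B,C)\to\Fun(A,C)$ is an equivalence of types, for every category $C$.
  Choose $\U$ so that $A$, $B$ and $C$ are locally small.
  By Lemmas~\ref{lem:weq} and~\ref{lem:inverts}, the functors $\eta_C$ and $\wh H$ are isomorphisms, so they have inverses by Lemma~\ref{lem:iso}.
  For $F:A\to C$, define
  \[ \ext(F)\defeq\eta_C^{-1}\,\wh F\,\wh H^{-1}\,\eta_B\;:\;B\to C. \]
  For all $F:A\to C$ and $G:B\to C$, the equations of Theorem~\ref{thm:exist} give
  \begin{align*}
    \ext(F)\,H &= \eta_C^{-1}\,\wh F\,\wh H^{-1}\,\wh H\,\eta_A
                = \eta_C^{-1}\,\wh F\,\eta_A
                = \eta_C^{-1}\,\eta_C\,F = F,\\
    \ext(GH)   &= \eta_C^{-1}\,\wh G\,\wh H\,\wh H^{-1}\,\eta_B
                = \eta_C^{-1}\,\wh G\,\eta_B
                = \eta_C^{-1}\,\eta_C\,G = G.
  \end{align*}
  Thus $\ext$ is a quasi-inverse of $(-\circ H)$, which is therefore an equivalence.

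  Now let $E$ be any precategory.
  A functor $E\to C^B$ and a functor $B\to C^E$ consist of the same data, namely objects $T(e,b)$ and morphisms $T(u,b)$ and $T(e,v)$ of $C$, for $u$ in $E$ and $v$ in $B$.
  They are subject to the same mere propositions: $T$ is functorial in each variable, and the two actions commute.
  The same holds with $A$ in place of $B$, so we have the vertical equivalences in
  \[
    \xymatrix@C=4pc{
      \Fun(E,C^B) \ar[r]^{C^H\circ-} \ar[d]_{\simeq} & \Fun(E,C^A) \ar[d]^{\simeq}\\
      \Fun(B,C^E) \ar[r]_{-\circ H} & \Fun(A,C^E).
    }
  \]
  The square commutes, since both composites substitute $H$ into the second variable of $T$.
  By Lemma~\ref{lem:funcat}, $C^E$ is a category, so the bottom map is an equivalence by the first part of the proof.
  Hence the top map is an equivalence for every $E$, and $C^H$ is an isomorphism by Lemma~\ref{lem:iso}.
\end{proof}

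Taking $H\defeq\eta_A$ yields the universal property of the \textbf{Rezk completion}: restriction is an isomorphism $C^{\wh A}\to C^A$ for every category $C$.

\begin{rmk}
  Theorem~\ref{thm:univ} does not mention our construction, so it gives the universal property of the presheaf and higher inductive models as well.
  Both are isomorphic to ours.
  Indeed, if $I:A\to A'$ is any weak equivalence into a category and $\U$ is large enough, then $\eta_{A'}^{-1}\wh I:\wh A\to A'$ is an isomorphism carrying $\eta_A$ to $I$.
\end{rmk}

\begin{rmk}
  Both dualizations use the same $\uset$, so together they raise the universe level only once.
  If the objects and hom-sets of $A$ lie in $\U$, then those of $\wh A$ lie in the next universe, which is also where the completion in~\cite[Remark 8.6]{aks} lies.
  The hom-sets of $\wh A$ can moreover be replaced by sets in $\U$.
  For by univalence, being equivalent to a type in $\U$ is a mere proposition, and each of them is merely equivalent to a hom-set of $A$.
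\end{rmk}

\section{Conclusions and further work}
\label{sec:conclusion}

We have proved both halves of the theorem of~\cite{aks}, in the same foundations and the same generality, with the following savings.
\begin{itemize}
\item The extension is a composite of functors.
  There are no auxiliary types describing its values, and no functor laws to check for it.
\item Natural transformations need no extension argument of their own.
  They are covered by applying the statement about functors to the categories $C^E$.
\item Nothing heavier is brought in to replace these steps.
  We use no adjoint equivalences, Kan extensions, quotients, or higher inductive types other than truncation, and Lemma~\ref{lem:ev} takes the place of the Yoneda lemma.
\end{itemize}
One difference of dependency should be noted.
Since we deduce universality from existence, both halves of our proof use the univalence axiom, whereas the argument of~\cite{aks} uses it in the universality half only through function extensionality.

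The proof given here has not been checked in a proof assistant, and doing so would be a natural next step.
It would also be interesting to know whether double duals shorten the corresponding arguments for enriched categories and for bicategories.

\end{document}
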